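# Contact lines stay C¹ in rate-independent droplet motion with non-monotone forcing or prescribed volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Feldman–Kim–Požár model of a droplet with contact angle hysteresis on a two-dimensional substrate. We prove that every energy solution with regular initial data has, at all times, a C¹ contact line of bounded total curvature. In the original model this holds for every Lipschitz forcing and all hysteresis parameters. For space-dependent forcing, and for the volume constraint, it holds when the ratio of the advancing and receding slopes is below a universal threshold. Above that threshold it can fail only through the collapse of a dry island or an accumulation of jumps. We also prove, in every dimension, a form of the contact angle law with no exceptional set.

## 1. Introduction

### The model

Fix $\mu_+>0$ and $\mu_-\in(0,1)$, and put $a_\pm=(1\pm\mu_\pm)^{1/2}$. For $w\ge0$ on $U\subset\mathbb R^d$, let $\Omega_w=\{w>0\}$ be the wet set, $\Gamma_w=\partial\Omega_w\cap U$ the contact line, and $D(w)=\int_U|\nabla w|^2$. Set
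$$R(A,B)=a_+^2|B\setminus A|-a_-^2|A\setminus B|=|B|-|A|+\operatorname{Diss}(A,B),$$
where $\operatorname{Diss}(A,B)=\mu_+|B\setminus A|+\mu_-|A\setminus B|$. We consider two ways of driving the drop.

- **(D)** $U$ is a smooth domain with compact boundary, and $F>0$ is Lipschitz from $[0,T]$ to $C^2(\partial U)$. Admissible functions at time $t$ equal $F(t,\cdot)$ on $\partial U$. Put $\lambda=0$ and $\Pi=2\int_{\partial U}\dot F\,\partial_nu$.
- **(V)** $U=\mathbb R^d$, and $V>0$ is Lipschitz on $[0,T]$. Admissible functions have integral $V(t)$. Put $\lambda=D(u)/V$ and $\Pi=2\lambda\dot V$.

Admissible functions are also nonnegative, lie in $H^1(U)$, and have wet sets of finite measure. An *energy solution* is a measurable family of admissible $u(t)$, with wet sets $\Omega(t)$, such that
$$D(u(t))\le D(z)+R(\Omega(t),\Omega_z)\quad\text{for all $z$ admissible at time $t$},\tag{S}$$
$$D(u(t))+R(\Omega(s),\Omega(t))\le D(u(s))+\int_s^t\Pi\quad\text{for all }s\le t.\tag{E}$$
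This is the linearized form of the capillary model of [DGO, AD]. Formally, the slope on the contact line lies in $[a_-,a_+]$. It equals $a_+$ where the line advances and $a_-$ where it recedes.

### Previous results

Feldman, Kim and Požár [FKP1] introduced (D) with $F=F(t)$. They proved existence, finite perimeter, and the slope law at $\mathcal H^{d-1}$-almost every point. They left open the further regularity of energy solutions, and problem (V).

Regularity of class $C^{1,1/2-}$ is known for limits of the minimizing movement scheme under *piecewise monotone* Dirichlet forcing. It was proved in [FKP2] for star-shaped data, and by Collins and Feldman [CF1] in general geometry for $d\le4$. Both proofs reduce the evolution to finitely many obstacle problems and apply [ChS, FV].

That reduction is unavailable when the line can advance and recede at the same time. General energy solutions, non-monotone forcing and the volume constraint are described as unresolved in [CF1, CF2]. Stability alone does not give regularity, however small the hysteresis: [FV] constructs singular planar minimizers with weights arbitrarily close to a constant.

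### Results

For $d=2$, call $w$ *regular* if $\Gamma_w$ is a finite disjoint union of $C^1$ Jordan curves, each wet on exactly one side, with finite total curvature $K(w)$. Thus $K(w)$ is the total variation of the tangent angle. An *island* is a bounded component of $\{w=0\}$.

**Theorem A.** *There is a universal constant $\sigma_*>1$ with the following property. Let $d=2$, and let $u$ be any energy solution of (D) or (V) with $u(0)$ regular. Assume one of the following.*

- *(a) $a_+/a_-\le\sigma_*$.*
- *(b) The problem is (D) with $F$ independent of $x$, that is, the model of [FKP1].*
- *(c) $u$ has finitely many jumps, and the diameters of its islands are bounded below.*

*Then $u(t)$ is regular for every $t\in[0,T]$, and $\sup_tK(u(t))<\infty$.*

No monotonicity of the forcing is assumed, and topological changes are allowed. In (b) and (c), $\mu_\pm$ are arbitrary.

For the second result, let $Q_A=a_-^2$ on $A$ and $Q_A=a_+^2$ off $A$. For a ball $B$ put $J_A(w)=\int_B(|\nabla w|^2+Q_A1_{\Omega_w})$. Say that $w$ is *minimal relative to $A$*, with constant $M$, if
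$$J_A(w)\le J_A(z)+M\int|z-w|\tag{1.1}$$
for all balls $B$ of radius at most $1/M$ centred on $\Gamma_w$ and all $z\ge0$ with $z-w\in H^1_0(B)$. Say *inward* minimal if this is required only for $z\le w$, and *outward* minimal if only for $z\ge w$.

**Theorem B.** *Let $u$ be an energy solution of (D) or (V), for any $d$ and $\mu_\pm$. For $s<t$ put $W=\sup_{[s,t]}u$ and $Z=\inf_{[s,t]}u$. Then $W$ is inward minimal and $Z$ is outward minimal relative to $\Omega(s)$.*

*In particular, in the viscosity sense, $|\nabla W|\ge a_+$ at every point of $\Gamma_W\setminus\overline{\Omega(s)}$, and $|\nabla Z|\le a_-$ at every point of $\Gamma_Z\cap\Omega(s)$.*

The constant $\sigma_*$ comes from compactness and is not explicit. We do not know whether Theorem A holds without any of (a)–(c). We do not prove Hölder continuity of the normal, and we do not address existence.

**Method.** In the plane, $\log|\nabla u|$ is essentially harmonic, and it is extremal on moving arcs. This bounds the curvature above on advancing arcs and below on receding arcs. If both bounds were zero, total curvature would decrease, as in curve shortening. They are not zero, and the error could recur at every reversal of the motion. We correct the curvature by multiples of flux and arclength, after which Kato's inequality absorbs the errors (§5). To reach arbitrary energy solutions, we use Theorem B to construct a time-discrete scheme that tracks a given solution (§6).

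## 2. Preliminaries

A function minimal relative to some set is *stable*, meaning minimal relative to its own wet set. It is *entire* if it is defined on $\mathbb R^d$, has $M=0$, and has nonempty contact line. By Poincaré's inequality, stable functions are almost minimizers in the sense of [DT]. We use the following standard facts [AC, DT, Ve].

**(F1)** Near $\Gamma_w$, at scales small in terms of $M$, a stable $w$ satisfies
$$|\nabla w|\le L,\qquad w\ge c\operatorname{dist}(\cdot,\Gamma_w)\ \text{ in }\Omega_w,\qquad \sup_{B_r(x)}w\ge cr\ \text{ for }x\in\overline{\Omega_w}.$$
The last bound needs only inward minimality. The wet and dry sets have density at least $c$ in balls centred on $\Gamma_w$. Here $L,c$ depend only on $d$ and on bounds for $a_\pm$.

**(F2)** Let $w_n$ be stable with a common $M$, let $r_n\to0$, and let $\operatorname{dist}(x_n,\Gamma_{w_n})\le Cr_n$. A subsequence of $r_n^{-1}w_n(x_n+r_n\,\cdot)$ converges locally uniformly and in $H^1_{loc}$ to an entire stable function, called a *blow-up*. The contact lines converge locally in Hausdorff distance. Minimality relative to sets $A_n$ passes to the limit if the rescaled sets converge in $L^1_{loc}$.

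**(F3)** In the plane, entire minimizers with constant weight $a^2$ have the form $a(x\cdot e-c)_+$. Sufficiently flat viscosity solutions of $-\Delta w=\text{const}$ with $|\nabla w|=a$ on $\Gamma_w$ are smooth up to $\Gamma_w$, with uniform estimates [DS, KN].

A *state* with constant $M$ is a stable, $M$-Lipschitz function such that:

- $\Omega_w\subset B_M$ and $\operatorname{dist}(\Gamma_w,\partial U)\ge2/M$;
- $w\ge M^{-1}\min\{1,\operatorname{dist}(\cdot,\Gamma_w)\}$ in $\Omega_w$;
- $-\Delta w$ equals a constant $\lambda_w\in[0,M]$ on $\{0<w<1/M\}$.

Near $\Gamma_w$, its *flux* $q_w=\Delta w+\lambda_w1_{\Omega_w}$ is a measure with $0\le q_w\le C\mathcal H^{d-1}|_{\Gamma_w}$.

Let $u$ be an energy solution. Testing (S) with a fixed profile bounds $D(u(t))$ and $|\Omega(t)|$. By (E),
$$\mathcal V(t)=t+\operatorname{Var}_{L^1}\big(1_{\Omega(\cdot)};[0,t]\big)$$
is finite.

The $u(t)$ are states with a common $M$, and $-\Delta u(t)=\lambda(t)$ in $\Omega(t)$. For (D) see [FKP1, §3] and [CF1, §2]. For (V), multiply a local competitor $z$ by $V/\int z$. We may assume $D(z)\le C$ and $\int|z-u|\le V/2$, since otherwise (1.1) is trivial. The multiplication then changes $D(z)$ by at most $C\int|z-u|$, which gives stability. The remaining bounds follow from (F1), the equation, and the finiteness of $\mathcal V$.

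In (V) let $G=V$. In (D) let $G$ be a positive extension of $F$ with the same regularity, constant in $x$ outside a thin collar of $\partial U$; take $G=F$ if $F=F(t)$. If $w$ is admissible at time $t$, then $w^\tau=wG(\tau)/G(t)$ is admissible at time $\tau$ and has the same wet set. Moreover
$$\tfrac d{d\tau}D(w^\tau)=p(\tau,w^\tau),\qquad p(\tau,w):=2\int\nabla w\cdot\nabla(w\,\partial_\tau\log G),$$
and $\Pi(\tau)=p(\tau,u(\tau))$.

Testing (S) with $u(t)^s$, $u(s)^t$ and $\frac12(u(s)+u(t)^s)$ gives
$$|D(u(t))-D(u(s))|+|\lambda(t)-\lambda(s)|+D(u(t)-u(s))\le C|\mathcal V(t)-\mathcal V(s)|.\tag{2.1}$$
Hence $u(t\pm)$ exist in $H^1$ and uniformly, and (S), (E) extend to them. In each jump $u(t-)\to u(t)$ or $u(t)\to u(t+)$, the later state is therefore minimal relative to the earlier wet set.

The next lemma is a variant of the viscosity property in [FKP1, §3].

**Lemma 1.** *Let $w$ be Lipschitz, $x_0\in\Gamma_w$, and $w_n=w(x_0+r_n\,\cdot)/r_n\to w_\infty$ with $r_n\to0$. Let $|e|=1$.*

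1. *If $w$ is inward minimal relative to $A$, $Q_A\ge a^2$ near $x_0$, and $w_\infty\le a'(x\cdot e)_+$, then $a'\ge a$.*
2. *If $w$ is outward minimal relative to $A$, $Q_A\le a^2$ near $x_0$, and $w_\infty\ge a'(x\cdot e)_+$, then $a'\le a$.*

*Proof.* Suppose not. Take $e=e_d$ and $a''$ strictly between $a$ and $a'$. Let $g=\delta(|x'|^2-dx_d^2)-\delta^2$ with $\delta$ small. Write $J$ for the rescaled functional on $B_1$. The rescaled error constants $Mr_n$ tend to zero.

(1) Put $\psi=a''(x_d+g)$ and $\phi=(w_n-\psi_+)_+$. For large $n$, nondegeneracy gives $\phi=0$ on $\partial B_1$, and
$$J(w_n)-J(w_n-\phi)\ge2\int\nabla\psi\cdot\nabla\phi+\int_{\{\psi\le0<w_n\}}(a^2-|\nabla\psi|^2)\ge4a''\delta\int\phi .$$
So $\phi=0$ and $w_n$ vanishes near $0$, a contradiction.

(2) Put $\psi=a''(x_d-g)$ and $\phi=(\psi-w_n)_+$. Again $\phi=0$ on $\partial B_1$, and
$$J(w_n)-J(w_n+\phi)\ge-2\int\nabla\psi\cdot\nabla\phi+\int_{\{w_n=0<\psi\}}(|\nabla\psi|^2-a^2)\ge4a''\delta\int\phi .$$
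So $\phi=0$, although $\phi(0)>0$. ∎

## 3. Proof of Theorem B

Take a partition $s=t_0<\dots<t_n=t$. Write $u_k=u(t_k)$, $\Omega_k=\Omega(t_k)$ and $\hat u_k=u_k^{t_{k-1}}$. By (E) and (S), every $z$ admissible at time $t_{k-1}$ satisfies
$$D(\hat u_k)+R(\Omega_{k-1},\Omega_k)\le D(z)+R(\Omega_{k-1},\Omega_z)+\epsilon_k,\tag{3.1}$$
where
$$\epsilon_k=\int_{t_{k-1}}^{t_k}|p(\tau,u(\tau))-p(\tau,u_k^\tau)|\,d\tau .$$
Since $u$ is $H^1$-continuous off a countable set, dominated convergence gives $\sum\epsilon_k\to0$ as the mesh tends to zero.

Let $z\le W$ be a competitor in a small ball $B$. Define
$$Y_{-1}=z,\qquad Y_k=Y_{k-1}\vee u_k,\qquad z_k=Y_{k-1}\wedge u_k .$$
Then $z_k=u_k$ outside $B$, $u_k-z_k=Y_k-Y_{k-1}$, and
$$J_{\Omega_0}(Y_k)-J_{\Omega_0}(Y_{k-1})=J_{\Omega_0}(u_k)-J_{\Omega_0}(z_k).\tag{3.2}$$
For $k=0$, (S) bounds the right side by $C\int(u_0-z_0)$.

For $k\ge1$, the set $E_k=\Omega_k\setminus\Omega_{Y_{k-1}}$ misses $\Omega_0\cup\Omega_{k-1}$. Thus $Q_{\Omega_0}=Q_{\Omega_{k-1}}=a_+^2$ on $E_k$. In $B$, the function $\hat u_k$ is $u_k$ times a constant $1+O(t_k-t_{k-1})$. Test (3.1) with the transported $z_k$, renormalized in case (V). This bounds (3.2) by
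$$C\epsilon_k+C(t_k-t_{k-1})|E_k|+C\int(Y_k-Y_{k-1}).$$
Summing over $k$,
$$J_{\Omega_0}(Y_n)\le J_{\Omega_0}(z)+C\int(W-z)+o(1).$$
Use nested partitions whose union is dense and contains all jump times. Then $Y_n\uparrow W$, and lower semicontinuity proves inward minimality.

For $Z$, exchange $\vee$ and $\wedge$. The relevant set $\Omega_{Y_{k-1}}\setminus\Omega_k$ now lies in $\Omega_0\cap\Omega_{k-1}$, where both weights equal $a_-^2$. The slope statements follow from Lemma 1. ∎

The same proof applies with $u(s+)$ and $u(t-)$ as end values.

## 4. Planar states

From now on $d=2$. Curvature $\kappa$ is positive where the wet set is convex.

**Lemma 2.** *If $w$ is entire and stable, then $\{w>m\}$ is connected for every $m\ge0$.*

*Proof.* We use Carleman's argument. Suppose $G_1,G_2$ are distinct components. Both are unbounded, by the maximum principle. Let $r\omega_i(r)$ be the length of $G_i\cap\partial B_r$, and let $e_i(r)=\int_{G_i\cap B_r}|\nabla w|^2$.

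For large $r$, integration by parts and Wirtinger's inequality give $re_i'/e_i\ge2\pi/\omega_i$. With $\omega_0=2\pi-\omega_1-\omega_2$, it follows that
$$r(\log e_1e_2)'\ge4+2\omega_0/\pi.$$
The density of the dry set gives $\int^\infty\omega_0\,dr/r=\infty$. This contradicts $e_1e_2\le Cr^4$. ∎

**Lemma 3.** *Let $w$ be a state with no island of diameter less than $1/M$. There is $\rho>0$, depending only on $M$ and $a_\pm$, such that $a_-/2\le|\nabla w|\le2a_+$ on $\{0<w\le\rho\}$. All limit values of $|\nabla w|$ at $\Gamma_w$, from the wet side, lie in $[a_-,a_+]$.*

*Proof.* Let $a$ be the least possible limit of $|\nabla w_n(x_n)|$, over such states $w_n$ and wet points with $w_n(x_n)\to0$. It is attained, by a diagonal argument. Blow up at scale $\operatorname{dist}(x_n,\Gamma_{w_n})$. The limit $w_\infty$ has $|\nabla w_\infty|\ge a$ in its wet set, with equality at the wet point $0$.

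Suppose $a=0$, and let $m=w_\infty(0)$. At the critical point $0$, the set $\{w_\infty>m\}$ has at least two sectors. By Lemma 2 they can be joined, giving a Jordan curve in $\{w_\infty\ge m\}$ that encloses a sector of $\{w_\infty<m\}$. By the minimum principle the curve encloses dry points. Then $w_n$ has an island of diameter tending to zero, a contradiction.

So $a>0$. By the minimum modulus principle $\nabla w_\infty$ is constant on the connected wet set, and Lemma 1 gives $a\ge a_-$. The same argument with the maximum modulus principle bounds the greatest limit by $a_+$. ∎

We need a quantitative version. Where $-\Delta w=\lambda$ and $\nabla w\ne0$, the function $\ell=\log|\nabla w|$ satisfies
$$\mathcal N\ell=\frac{\lambda^2}{|\nabla w|^2},\qquad\mathcal N:=\Delta-\frac{2\lambda\nabla w\cdot\nabla}{|\nabla w|^2}.$$
Let $b(r)=k(2\rho r-r^2)$ with $k\ge8\lambda^2/a_-^4$. On $\{0<w\le\rho\}$,
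$$\mathcal Nb(w)=b''|\nabla w|^2-3\lambda b'\le-\mathcal N\ell\le0.$$
For $k$ large, the maximum principle gives
$$\log a_--b(w)\le\ell\le\log a_++b(w)\quad\text{on }\{0<w\le\rho\}.\tag{4.1}$$
The same reasoning shows:

(∗) If the conclusions of Lemma 3 and the equation $-\Delta w=\lambda$ hold up to a level $\rho'\le\rho$, and the inequalities (4.1) hold on $\{w=\rho'\}$, then they hold on $\{0<w\le\rho'\}$.

**Lemma 4.** *Let $A$ be the wet set of a regular state, and let $v$ be a state minimal relative to $A$. Then $v$ is regular, and the inner normals agree on $\Gamma_v\cap\partial A$. The $C^1$ modulus and total curvature of $\Gamma_v$ are bounded in terms of $M$ and those of $\partial A$.*

*Off $\partial A$ the contact line is smooth, and*
$$|\nabla v|=a_+,\ \ \kappa\le C_0\ \text{ on }\Gamma_v\setminus\overline A;\qquad|\nabla v|=a_-,\ \ \kappa\ge-C_0\ \text{ on }\Gamma_v\cap A.\tag{4.2}$$
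*Any $C_0\ge a_+b'(0)+\lambda_v/a_-$ will do, provided (4.1) holds for $v$ near $\Gamma_v$.*

For $C^{1,\alpha}$ obstacles, differentiability and tangency are proved in [ChS, FV].

*Proof.* Smoothness and the slopes off $\partial A$ follow from Lemma 1, (F2) and (F3).

*Step 1: an entire minimizer $w$ relative to $H=\{x_2>0\}$ has the form $a(x_2-c)_+$.*

If $w$ is one-homogeneous, Lemma 2 gives $w=a(x\cdot e)_+$. If $e\ne\pm e_2$, the contact line meets both sides of $\partial H$, forcing $a_+=a=a_-$. If $e=-e_2$, inward variations see only the weight $a_+^2$ and outward variations only $a_-^2$, forcing $a_+\le a\le a_-$. So $e=e_2$.

In general, consider the Weiss quantity
$$r^{-2}\int_{B_r(x)}(|\nabla w|^2+\chi)-r^{-3}\int_{\partial B_r(x)}w^2,\qquad\chi=Q_H1_{\Omega_w}.$$
For $x\in\partial H$ it is nondecreasing, and it is constant only if $w$ is homogeneous about $x$ [W, FV]. So blow-downs have the form $a(x_2)_+$. If $x\in\Gamma_w\cap\partial H$, the limits at $r=0$ and $r=\infty$ both equal $\pi a_-^2/2$, and we are done.

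Otherwise $\Gamma_w$ is smooth, and $\partial H$ is entirely dry or entirely wet. In the dry case keep $\chi$ and choose $x\in\Gamma_w\cap H$. In the wet case take $\chi=-Q_H1_{\{w=0\}}$ and $x\in\Gamma_w\setminus\overline H$. Such points exist because of the form of the blow-down. In both cases $\chi$ is locally constant off $\Gamma_w$ and jumps by $|\nabla w|^2$ across it. Hence
$$\operatorname{div}\big((|\nabla w|^2+\chi)I-2\nabla w\otimes\nabla w\big)=0,$$
and Weiss's formula holds about $x$. The two limits again agree: they equal $\pi a_-^2/2$ in the dry case and $-\pi a_+^2/2$ in the wet case. So $w$ is a translate of its blow-down.

*Step 2: $C^1$ regularity.* Let $y_n\in\Omega_v$ tend to $y\in\partial A$, with
$$r_n=\operatorname{dist}(y_n,\Gamma_v)+\operatorname{dist}(y_n,\partial A)\to0.$$
By Step 1, the blow-up about $y_n$ at scale $r_n$ is $a(x\cdot\nu-c)_+$, where $\nu$ is the inner normal of $A$ at $y$. The origin is either wet, or lies on the contact line at distance one from the obstacle boundary. In both cases the gradients at the origin converge, by interior estimates or (F3). Thus $\nabla v/|\nabla v|(y_n)\to\nu$.

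So near $\Gamma_v\cap\partial A$, $v$ is monotone in cones of directions whose opening tends to $\pi$. Hence $\Gamma_v$ is a $C^1$ graph with the asserted normal. The argument allows $v$ and $A$ to vary with $n$, so the modulus is uniform.

*Step 3: curvature.* Lemma 3 now applies to $v$. On smooth arcs, the inner normal derivative of $\ell$ is $\kappa-\lambda_v/|\nabla v|$. On those arcs one side of (4.1) is an equality, which gives (4.2).

Take a chart in which $\Gamma_v$ and $\partial A$ are both graphs. Between consecutive contact points, their tangent angles have the same increment. By (4.2), the total curvature of that arc of $\Gamma_v$ is at most that of the corresponding arc of $\partial A$, plus $2C_0$ times its length. The at most two remaining arcs in the chart have bounded total curvature by (4.2). On the contact set the angles agree. Summing, and using (F3) away from $\partial A$, bounds $K(v)$. ∎

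Given $C_0$, define $\alpha,\beta>0$ by $\alpha a_\pm-\beta=\pm C_0$. For a regular state, let $\kappa_w$ be its curvature measure and $l_w$ its arclength measure. Our Lyapunov functional is
$$\mathcal L(w)=|\omega_w|(\Gamma_w)+\beta\,l_w(\Gamma_w),\qquad\omega_w=\kappa_w-\alpha q_w+\beta l_w .$$
Since $q_w\le Cl_w$, we have $K(w)\le C\mathcal L(w)$.

**Lemma 5.** *Let $w_n$ be regular states satisfying the hypothesis of Lemma 3 with a common $M$, and with $\mathcal L(w_n)$ bounded. If they converge uniformly to a state $w$, then $w$ is regular and $\mathcal L(w)\le\liminf\mathcal L(w_n)$.*

*Proof.* We first show that, uniformly in $n$, points $x,y\in\Gamma_{w_n}$ at small distance $r$ are joined by an arc of $\Gamma_{w_n}$ of diameter at most $Cr$.

The set $\Omega_{w_n}\cap B_{2r}(x)$ lies in one component of $\Omega_{w_n}\cap B_{Cr}(x)$. Indeed, following the gradient shows that each component meeting $B_{2r}(x)$ reaches height $a_-r/2$ within $B_{3r}(x)$. If there were two components along a sequence with $C\to\infty$ and $Cr\to0$, the blow-up would contradict Lemma 2.

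Now join wet points near $x$ and $y$ by a path in this component, and push the path down the gradient lines to $\Gamma_{w_n}$. By Lemma 3, points move by $O(r)$. In the limit we get a continuum in $\Gamma_{w_n}$ of diameter $O(r)$ containing $x$ and $y$, as claimed.

The curves of $\Gamma_{w_n}$ have bounded number, length and total curvature, and their diameters are bounded below. By Helly's theorem, their constant speed parametrizations converge in $W^{1,1}$ along a subsequence. By the claim, the limits are disjoint Jordan curves. They have finite total curvature and make up $\Gamma_w$.

One-sided tangents exist at every point of $\Gamma_w$. So the wet set of a blow-up there is a sector, by Lemma 2 and (F1). Linear growth forces its angle to be $\pi$. Hence there are no corners or cusps, and $w$ is regular.

Finally, $l_{w_n}\rightharpoonup l_w$ and $q_{w_n}\rightharpoonup q_w$. The limit of $\kappa_{w_n}$ differs from $\kappa_w$ at most by atoms, and $\omega_w$ has no atoms. Lower semicontinuity follows. ∎

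## 5. The one-step inequality

A set is *$\epsilon$-flat in $B_r(x)$ in direction $e$* if, within that ball, it contains $\{(y-x)\cdot e>\epsilon r\}$ and misses $\{(y-x)\cdot e<-\epsilon r\}$. It is *$(\epsilon,r_0)$-flat* if this holds, for some $e$, at all contact points $x$ and all $r\le r_0$.

We use the planar Reifenberg theorem [R]. For small $\epsilon$, the part in $B_{3r/4}(x)$ of the boundary of such a set lies on a single boundary arc crossing $B_r(x)$. Consequently, if two such sets agree up to an error $\epsilon r_0$, their boundary curves correspond one to one, with the same orientations.

Fix a small absolute constant $\epsilon_0$. In this section $u,v$ are regular states, and $v$ is minimal relative to $\Omega_u$. Put $P=\Gamma_u\cap\Gamma_v$ and
$$\Gamma_v^+=\Gamma_v\setminus\overline{\Omega_u},\quad\Gamma_u^+=\Gamma_u\cap\Omega_v,\qquad\Gamma_v^-=\Gamma_v\cap\Omega_u,\quad\Gamma_u^-=\Gamma_u\setminus\overline{\Omega_v}.$$
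Call $u,v$ *aligned at scale $r_0$* if both wet sets are $(\epsilon_0,r_0)$-flat, and they are $\epsilon_0$-flat in a common direction in $B_r(x)$ in each of these cases:

- $x\in P$ and $r\le r_0$;
- $x\in\Gamma_u\cup\Gamma_v$ and $r=r_0$.

We always take $C_0r_0$ small.

**Lemma 6.** *If $u,v$ are aligned and (4.2) holds, then*
$$\kappa_v(\Gamma_v^\pm)=\kappa_u(\Gamma_u^\pm),\qquad l_v(\Gamma_v^-)-l_u(\Gamma_u^-)\le2C_0|\Omega_u\setminus\Omega_v|.$$

*Proof.* The difference of the tangent angles is locally a continuous BV function vanishing on $P$. Hence $\kappa_u=\kappa_v$ on $P$ as measures.

For $x\in\Gamma_u\cup\Gamma_v$ put $r_x=\min\{\operatorname{dist}(x,P),r_0/4\}$. Both sets are $C\epsilon_0$-flat in a common direction in $B_r(x)$ for $r_x\le r\le r_0/4$. In $B_{r_x}(x)$ the two crossing arcs are disjoint, so one wet set contains the other in $B_{r_x/2}(x)$.

It follows that $\Omega_u\cup\Omega_v$ and $\Omega_u\cap\Omega_v$ are $(C\epsilon_0,r_0/4)$-flat and agree with $\Omega_u$ up to an error $C\epsilon_0r_0$. Their boundaries are $C^1$ by Lemma 4. By the theorem of turning tangents, all three boundaries have the same total signed curvature. This is the first assertion.

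Let $x\in\Gamma_v^-$. The crossing arc through $x$ in $B_{r_x}(x)$ lies in $\Gamma_v^-$, and has length at most $q_v(B_{r_x}(x))/a_-\le Cr_x$. Its tangent angle is therefore monotone up to an error $CC_0r_0$.

On each side of $B_{r_x/8}(x)$, touch this arc from the dry side by a disc of radius $r_x/16$. At the two contact points the normal is within $C\sqrt{\epsilon_0}$ of the flat direction. Close the arc between them by a dry path through the discs. The theorem of turning tangents shows that the arc turns by $O(\sqrt{\epsilon_0})$. By near monotonicity, $\Gamma_v\cap B_{r_x/8}(x)$ is a graph of small slope.

Since $\kappa\ge-C_0$, a dry disc of radius $cr_x$ touches $\Gamma_v$ at $x$. The outer normal segment from $x$ first meets $\Gamma_u^-$ at a distance $t(x)\le C\epsilon_0r_x<cr_x$. Every point of this segment has $x$ as its unique nearest point in $\overline{\Omega_v}$, so the segments are disjoint. The normal map has Jacobian $1+t\kappa\ge1-C_0t\ge\frac12$. Hence
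$$|\Omega_u\setminus\Omega_v|\ge\tfrac12\int_{\Gamma_v^-}t\,dl_v,\qquad l_u(\Gamma_u^-)\ge\int_{\Gamma_v^-}(1-C_0t)\,dl_v .$$
These give the second assertion. ∎

**Proposition 7.** *Assume the hypotheses of Lemma 6. Let $e\in C^2$ equal $v-u$ on $\partial U$ and be supported in a collar of $\partial U$ where both states are positive; take $e=0$ in (V). Put $\phi=v-u-e$, and suppose $\Delta\phi=q_v-q_u-h$ with $h\in L^1$. Then*
$$\mathcal L(v)-\mathcal L(u)\le\alpha\int h\operatorname{sgn}\phi+4\beta C_0|\Omega_u\setminus\Omega_v|.$$

*Proof.* Put $m_\pm=q_v(\Gamma_v^\pm)-q_u(\Gamma_u^\pm)$ and $l_\pm=l_v(\Gamma_v^\pm)-l_u(\Gamma_u^\pm)$. By (4.2) and the choice of $\alpha,\beta$, we have $\omega_v\le0$ on $\Gamma_v^+$ and $\omega_v\ge0$ on $\Gamma_v^-$. Therefore
$$\begin{aligned}|\omega_v|(\Gamma_v)-|\omega_u|(\Gamma_u)&\le\alpha|q_v-q_u|(P)-\omega_v(\Gamma_v^+)+\omega_u(\Gamma_u^+)+\omega_v(\Gamma_v^-)-\omega_u(\Gamma_u^-)\\&=\alpha\big(|q_v-q_u|(P)+m_+-m_-\big)-\beta(l_+-l_-).\end{aligned}$$
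The curvature terms cancel by Lemma 6.

The flux terms are exactly those in Kato's inequality. For $\xi\in C_c^\infty(U)$ with $|\xi|\le1$, let $\chi_\epsilon$ be the truncation of $\phi/\epsilon+\xi$ to $[-1,1]$. Then
$$\int\chi_\epsilon\,d\Delta\phi=-\int\nabla\chi_\epsilon\cdot\nabla\phi\le\frac\epsilon4\int|\nabla\xi|^2 .$$
Letting $\epsilon\to0$ and optimizing over $\xi$ gives
$$|\Delta\phi|(\{\phi=0\})+\int\operatorname{sgn}\phi\,d\Delta\phi\le0 .$$
Now $\phi=0$ on $P\cup\Gamma_v^+\cup\Gamma_u^-$, $\phi>0$ on $\Gamma_u^+$, and $\phi<0$ on $\Gamma_v^-$. Thus
$$|q_v-q_u|(P)+m_+-m_-\le\int h\operatorname{sgn}\phi .$$
Add the change $\beta(l_++l_-)$ in the length term of $\mathcal L$, and bound $2\beta l_-$ by Lemma 6. ∎

**Lemma 8.** *There is a universal $\sigma_*>1$ such that the following holds when $\sigma:=a_+/a_-\le\sigma_*$. Islands of states have diameters bounded below in terms of $M$. For every $r_0$ small in terms of $M$, there is $\epsilon_1>0$ such that $u,v$ as above are aligned at scale $r_0$ whenever $\|u-v\|_\infty\le\epsilon_1$.*

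*Proof.* Fix $\epsilon\ll\epsilon_0$. Apply compactness and (F3) as $\sigma\to1$. For $\sigma$ close to one, every state is $\epsilon$-flat at all small scales. Moreover, outside the corresponding strip, its gradient is within $\epsilon$ of the flat direction. The dry half-balls at successive scales overlap, which excludes small islands.

Fix a point of $P$ as origin. For $w\in\{u,v\}$ let $\vartheta_w(r)$ be a continuous argument of $\int_{B_r}\nabla w$. It gives the flat direction up to $C\epsilon$. Put $\vartheta=\vartheta_v-\vartheta_u$. For small $\epsilon_1$, alignment at $r=r_0$ is clear, and we may take $|\vartheta(r_0)|\le C\epsilon$. It suffices to prove $|\vartheta|<\epsilon_0/4$ on $(0,r_0]$.

If this fails, then after a reflection there are $r_1<r_2\le r_0$ with
$$\vartheta(r_1)=\epsilon_0/4,\qquad\vartheta(r_2)=\epsilon_0/8,\qquad\epsilon_0/8\le\vartheta\le\epsilon_0/4\ \text{ on }[r_1,r_2].$$
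View the picture at each of these scales with the wet side up. The right arm of $\Gamma_v$ lies in $\Omega_u$ and the left arm lies outside $\overline{\Omega_u}$. Their slopes are thus $a_-$ and $a_+$, respectively.

We compute how each state rotates across scales. For small $\rho$, the component of $\{0<w<\rho\}$ adjacent to $0$ is an annulus. Let $h$ be harmonic there with the boundary values of $w$. Since $w$ is superharmonic and $w+Cw^2$ is subharmonic, $w/2\le h\le w$. The holomorphic function $\zeta$ with $\operatorname{Im}\zeta=h$ and $\zeta(0)=0$ maps the universal cover conformally onto a strip. By Koebe's theorem and flatness, $|\zeta'|$ and $|\zeta(x)|/|x|$ are bounded above and below by absolute constants at scales much smaller than $\rho$.

The function $g=\log(w_{x_1}-iw_{x_2})=\ell-i\theta$ satisfies $|\bar\partial g|\le CM$. Let $\bar\theta_w(r)$ be the mean of $\theta$ over the semicircle $|\zeta|=r$. Apply the Cauchy–Pompeiu formula to $g\,d\zeta/\zeta$ on a half-annulus and take real parts:
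$$\pi\big(\bar\theta_w(r_2)-\bar\theta_w(r_1)\big)=\int_{r_1}^{r_2}\big(\ell(-\xi)-\ell(\xi)\big)\frac{d\xi}\xi+O(Mr_0).$$
At height $y$ on the semicircle, comparison of flat directions over dyadic scales gives $|\theta-\vartheta_w(r)|\le C\epsilon\log(2r/y)$. So $\bar\theta_w=\vartheta_w+O(\epsilon)$.

For both states, $|\ell(-\xi)-\ell(\xi)|\le\log\sigma$ by Lemma 3. For $v$, we have $\ell(-\xi)-\ell(\xi)=\log\sigma$ whenever $Cr_1\le\xi\le r_2/C$. Subtracting the two identities,
$$-\epsilon_0/8=\vartheta(r_2)-\vartheta(r_1)\ge-C(\epsilon+\log\sigma+Mr_0).$$
This is false when $\epsilon$, $\log\sigma_*$ and $Mr_0$ are small. ∎

## 6. Tracking an arbitrary energy solution

**Proposition 9.** *Let $u$ be an energy solution, for any $\mu_\pm$, with $u(t_0+)$ regular.*

1. *On a short interval to the right of $t_0$, the islands of $u(t)$ have diameters bounded below. Hence (4.1) holds there with a common $b$.*
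2. *Take any such $b$, and define $\mathcal L$ using $C_0=2a_+b'(0)+\sup\lambda/a_-$. For $t>t_0$ close to $t_0$, $u(t)$ is regular and*
$$\mathcal L(u(t))\le\mathcal L(u(t_0+))+C\big(\mathcal V(t)-\mathcal V(t_0+)\big).\tag{6.1}$$

*The constant $C$ depends only on $b$ and the data, and not on the $C^1$ modulus of $u(t_0+)$.*

### 6.1 A comparison lemma

Write $w_0=u(t_0+)$, with wet set $\Omega_0$, contact line $\Gamma_0$ and inner normal $\nu$. We may assume $\Gamma_0\neq\emptyset$. Every blow-up of $w_0$ has a half-plane as wet set, so $\nabla w_0/|\nabla w_0|\to\nu$ at $\Gamma_0$.

By the Hartogs–Rosenthal theorem, continuous functions on a compact planar null set are uniform limits of rational functions. So there is a field $X$, holomorphic near $\Gamma_0$, with $|X-\nu|\le\epsilon_0^3$ on $\Gamma_0$. Put $\gamma=1-4\epsilon_0^3$ and
$$\Phi_{s,y}(x)=x+s(X(x)+y)\quad(|y|\le\gamma),\qquad\psi_s(r)=r-s(K_1r+K_2r^2),$$
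where $K_1=1+2\sup|X'|$. For some $c_1>0$, we have $(X+y)\cdot\nabla w_0\ge2c_1$ at wet points near $\Gamma_0$.

We need the following property.

**(N)** If $0<w(x)\le2h_0$ and $r=w(x)/(10L)$, then $w>0$ in $B_{5r}(x)$, and the mean of $|\nabla w|^2$ over $B_r(x)$ is at least $c_2$.

States satisfy (N), even with $2c_2$, for some $c_2=c_2(a_\pm)$ and for $h_0$ small in terms of $M$. Otherwise a blow-up would be a positive constant on a ball, and hence everywhere.

Choose constants in this order: $K_2$ large, $\eta$ small, $\eta_1,h_0\ll\eta$, $\Lambda$ large, $s_0$ small, $\eta'$ small. Define
$$N=\{w_0<\eta\}\cap\{\operatorname{dist}(\cdot,\Omega_0)<\eta\},\qquad\Sigma=\{w_0=\eta\},\qquad O=\{\eta+\eta_1<w_0<2\eta\}.$$
Call a Lipschitz function $w\ge0$ *close* if:

- $\|w-w_0\|_\infty\le\eta'$, and $\Omega_w$ lies within distance $\eta'$ of $\Omega_0$;
- $-\Delta w$ is a constant $\lambda_w\in[0,\sup\lambda]$ in $\Omega_w\cap\{w_0<\eta+\eta_1\}$.

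Write $A\prec_{s_1}A'$ if $\Phi_{s,y}(\overline A\cap\overline N)\subset A'$ for all $s\in[s_1,s_0]$ and $|y|\le\gamma$.

**Lemma 10.** *Let $\mathcal W,\mathcal Z$ be compact, uniformly Lipschitz families of close functions, one of which consists of functions satisfying (N). Put $W=\max\mathcal W$ and $Z=\min\mathcal Z$. Let $0<s_1\le s_0$, and assume:*

1. *$\lambda_w-\lambda_z\le s_1$ for all $w\in\mathcal W$ and $z\in\mathcal Z$, and $W-Z\le c_1s_1/2$ on $\Sigma$.*
2. *$W$ is inward minimal relative to $A$ and $Z$ is outward minimal relative to $A'$, where $A,A'$ are open and $A\prec_{s_1}A'$.*

*Then $W\le Z\circ\Phi_{s_1,0}$ in $N$, and $\Omega_W\prec_{s_1}\Omega_Z$. Minimality is needed only near pairs of points $x\in\Gamma_W$, $\Phi_{s,y}(x)\in\Gamma_Z$.*

*Proof.* We use Caffarelli's method of sliding with sup-convolutions [CS]. We claim that for all $s\in[s_1,s_0]$,
$$W<\psi_s(Z\circ\Phi_{s,y})\quad\text{on }\overline{\Omega_W}\cap\overline N,\text{ for all }|y|\le\gamma .$$
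This implies the lemma. Since $\eta$ is small, $\psi_s$ lowers the relevant values by at most $c_1s/4$. So the claim holds at $s=s_0$ by closeness. It holds on $\Sigma$ for every $s$, by assumption 1 and interior $C^1$ estimates.

If the claim fails, take the largest $s$ at which it does. The weak inequality then holds in $N$ for all $y$, with equality for some $x_0\in\overline{\Omega_W}\cap N$ and some $y_0$. Write $\Phi=\Phi_{s,y_0}$.

*Case $W(x_0)>0$.* Choose $w,z$ attaining $W(x_0)$ and $Z(\Phi(x_0))$. Since $\Phi$ is conformal,
$$\Delta\big(\psi_s(z\circ\Phi)-w\big)\le s\big(C-K_2|\nabla z|^2\circ\Phi\big)\quad\text{where }z\circ\Phi>0,$$
$$\Delta\big(z\circ\Phi-\psi_s^{-1}(w)\big)\le s\big(C-K_2|\nabla w|^2\big)\quad\text{where }w>0.$$
Here $C$ is independent of $K_2$, because we may take $K_2\eta\le1$. Both functions on the left are nonnegative and vanish at $x_0$.

If $w(x_0)\ge h_0$, the gradients are at least $a_-/4$ by closeness, a contradiction for large $K_2$. Otherwise use the inequality belonging to the family with (N). Green's formula on $B_{3r}(x_0)\subset N$ shows that the value at the centre is at least $sr^2(cK_2c_2-C)>0$, again a contradiction.

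*Case $W(x_0)=0$.* Put $x_1=\Phi(x_0)$, so that $Z(x_1)=0$. The weak inequality gives $W(x)=0$ whenever $|\Phi_{s,0}(x)-x_1|\le\gamma s$. The strict inequalities for larger $s$ give $Z>0$ in $B_{\gamma s}(\Phi_{s,0}(x_0))$. Thus $|y_0|=\gamma$ and $x_1\in\Gamma_Z$.

Blow up $W$ and $Y=\psi_s(Z\circ\Phi)$ at $x_0$, obtaining $W_\infty\le Y_\infty$. The two balls show that, for some unit vector $e$, $W_\infty$ is subharmonic and vanishes on $\{x\cdot e\le0\}$, while $Y_\infty$ is superharmonic on $\{x\cdot e>0\}$. The harmonic replacement of $W_\infty$ in the unit half-disc lies between them. Let $a'$ be its normal derivative at $0$.

Blowing up again, and using a diagonal sequence, we find a blow-up of $W$ below $a'(x\cdot e)_+$ and a blow-up of $Y$ above it. Lemma 1 gives $a'\ge a_-$. Since $(1-K_1s)|\Phi'(x_0)|<1$, a blow-up of $Z$ at $x_1$ lies above a half-plane function of slope $a''>a'$.

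If $x_0\notin\overline A$, Lemma 1 gives $a_+\le a'<a''\le a_+$. If $x_0\in\overline A$, then $x_1\in A'$, and it gives $a_-\le a'<a''\le a_-$. Both are impossible. ∎

### 6.2 Proof of Proposition 9

**Step 1: the scheme.** Choose smooth sets $\Omega^-\subset\Omega_0\subset\Omega^+$ whose boundaries in $U$ are disjoint from $\Gamma_0$ and very close to it in $C^1$. Then $\Omega^\pm\prec_s\Omega^\pm$ for every $s>0$. Restrict to a short time interval on which $u$ is close and its contact line stays in a compact subset of $\Omega^+\setminus\overline{\Omega^-}$.

Fix $t$ in this interval and a small $s_*>0$. Partition $[t_0,t]$ so that $u$ and $\lambda$ oscillate by at most $\min\{1,c_1/4\}s_*$ on each open subinterval. List the states
$$u(t_0+),\ u(t_1-),\ u(t_1),\ u(t_1+),\ u(t_2-),\ \dots,\ u(t)$$
as $u_0,\dots,u_n$, with multipliers $\lambda_k$.

For each $k\ge1$ there is a compact family $\mathcal U_k\ni u_k$ whose maximum is inward minimal, and whose minimum is outward minimal, relative to $\Omega_{u_{k-1}}$. For a jump take $\{u_k\}$. For an interval take the closure of the trajectory and apply Theorem B.

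Put $v_0=w_0$ and
$$I_k(v)=\int(|\nabla v|^2-2\lambda_kv)+\Lambda\int_O(v-u_k)^2 .$$
Let $v_k$ minimize
$$I_k(v)+R(\Omega_{v_{k-1}},\Omega_v\cup\Omega^-)$$
among $v\ge0$ that vanish outside $\Omega^+$ and equal $u_k$ on $\partial U$. No volume constraint is imposed.

A minimizer exists by the direct method. It is Lipschitz, by outward minimality in $\Omega^+$ and a barrier at $\partial\Omega^+$. It satisfies
$$-\Delta v_k=\lambda_k+\Lambda1_O(u_k-v_k)\quad\text{in }\Omega_{v_k}\supset\Omega^- .$$
It lies between the solutions of this linear equation on $\Omega^-$ and on $\Omega^+$. So $v_k$ is close, provided $\Omega^\pm$ are near enough to $\Omega_0$ and the time interval is short enough.

**Step 2: convergence.** Let $m=\|v_k-u_k\|_\infty$, and let $L_0$ be a Lipschitz constant for all $u(\tau)$. The difference $\phi=v_k-u_k$ solves $-\Delta\phi+\Lambda1_O\phi=0$ in $\{w_0>\eta/2\}$ and vanishes on $\partial U$.

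As $\Lambda\to\infty$, we have $|\phi|\le o(1)m$ on $\{w_0=\eta+2\eta_1\}$. Since $|\phi|$ is subharmonic, it is at most $(o(1)+C_\eta\eta_1)m$ on $\Sigma$. We may therefore assume that $\eta_1$ and $\Lambda$ were chosen so that
$$|v_k-u_k|\le\frac{c_1m}{16L_0}\quad\text{on }\Sigma .$$

We prove by induction that
$$\Omega_{v_k}\prec_{s_*}\Omega_{u_k}\prec_{s_*}\Omega_{v_k},\qquad\|v_k-u_k\|_\infty\le2L_0s_* .\tag{6.2}$$
This holds for $k=0$. Given it for $k-1$, put $s_1=\max\{s_*,m/(4L_0)\}\le s_0$. Apply Lemma 10 to $(\{v_k\},\mathcal U_k)$ and to $(\mathcal U_k,\{v_k\})$.

The constraints do not interfere. In the first application, a relevant point of $\Gamma_{v_k}$ is not in $\overline{\Omega^-}$, because its image is not in $\Omega^-$. In the second, it lies in $\Omega^+$, being the image of a point of $\overline{\Omega^+}$.

The two conclusions give $|v_k-u_k|\le2L_0s_1$ in $N$, and hence everywhere by the maximum principle. Thus $m\le2L_0s_1$. This forces $s_1=s_*$ and proves (6.2).

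**Step 3: geometry of the scheme.** By (6.2), $\Gamma_{v_k}$ lies within $Cs_*$ of $\Gamma_{u_k}$. For small $s_*$ the constraints are therefore inactive. So $v_k$ is a state, minimal relative to $\Omega_{v_{k-1}}$, with a constant independent of $k$ and $s_*$. By Lemma 4 and induction, it is regular.

It satisfies (N) at very small heights because it is a state. At the remaining heights it inherits (N) from $u_k$ by interior $C^1$ closeness. Applying Lemma 10 inductively to $(\{v_k\},\{v_k\})$ gives $\Omega_{v_k}\prec_s\Omega_{v_k}$ for all $s>0$.

This is a cone condition. In balls of a fixed radius, $\Gamma_{v_k}$ is a graph in direction $X$ with Lipschitz constant $O(\epsilon_0^{3/2})$. Letting $s_*\to0$, the same holds for $\Gamma_{u(t)}$. This proves assertion 1.

Now fix $b$ as in assertion 2. Choose $r_0\ll s_0$ with $C_0r_0$ small. Decrease $\eta'$, the shell $\Omega^+\setminus\Omega^-$ and the time interval if necessary. Then $v_{k-1}$ and $v_k$ are aligned at scale $r_0$.

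Lemma 3 holds for the $v_k$ up to a level $\rho'<\rho$ independent of $k$ and $s_*$. On $\{v_k=\rho'\}$, interior closeness to $u_k$ gives (4.1) with $2b$ when $s_*$ is small. By (∗), this extends down to $\Gamma_{v_k}$. So (4.2) holds for $v_k$ with the stated $C_0$, which does not depend on the collar.

**Step 4: variation in $O$.** For times $\tau,\tau'$ in our interval, we claim
$$\int_O|u(\tau)-u(\tau')|\le C_\eta|\mathcal V(\tau)-\mathcal V(\tau')|.\tag{6.3}$$
Let $E=\Omega(\tau)\cup\Omega(\tau')$. Let $h_\tau$ solve $-\Delta h_\tau=\lambda(\tau)$ in $E$, with $g=h_\tau-u(\tau)\in H^1_0(E)$.

Testing (S) with $h_\tau$ gives $D(g)\le C|E\setminus\Omega(\tau)|$. In (V) one tests with the normalized $h_\tau$, whose energy is $\lambda V^2/(V+\int g)$, and uses $D(g)=\lambda\int g\le C$.

The measure $\varrho=-\Delta g\ge0$ in $E$ is carried by $\{u(\tau)=0\}$, where $g=h_\tau$. The solution $\varphi\in H^1_0(E)$ of $-\Delta\varphi=1_O$ satisfies $\varphi\le C_\eta h_\tau$ by the maximum principle. Hence
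$$\int_Og=\int\varphi\,d\varrho\le C_\eta\int g\,d\varrho=C_\eta D(g).$$
The same holds for $\tau'$. Since $|h_\tau-h_{\tau'}|\le C(|\lambda(\tau)-\lambda(\tau')|+|\tau-\tau'|)$, estimate (2.1) gives (6.3).

**Step 5: summation.** Write $\delta_k$ for the increment at step $k$. Let $e_k$ extend $\delta_kF$ into a fixed thin collar of $\partial U$, with $\|e_k\|_{C^2}\le C\delta_k\mathcal V$. In (V) let $e_k=0$.

Comparing $v_k$ with $v_{k-1}+e_k$ gives
$$\delta_k\big(I(v)+|\Omega_v|\big)+\operatorname{Diss}(\Omega_{v_{k-1}},\Omega_{v_k})\le C\delta_k\mathcal V+4\Lambda\eta'\int_O|\delta_ku|.$$
We may assume $\Lambda\eta'C_\eta\le1$. Sum over $k$, and use (6.2), (6.3), (2.1) and lower semicontinuity of the final energy. As $s_*\to0$,
$$\sum_k|\Omega_{v_k}\triangle\Omega_{v_{k-1}}|\le C\big(\mathcal V(t)-\mathcal V(t_0+)\big)+o(1).$$

Apply Proposition 7 to $v_{k-1},v_k$. Here
$$h=\delta_k(\lambda1_{\Omega_v})+\Delta e_k+\Lambda1_O(\delta_ku-\delta_kv),$$
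and $\phi=\delta_kv$ on $O$. Summing,
$$\mathcal L(v_n)-\mathcal L(w_0)\le C\big(\mathcal V(t)-\mathcal V(t_0+)\big)+\alpha\Lambda\sum_k\int_O\big(|\delta_ku|-|\delta_kv|\big)+o(1).$$

The term containing the large constant $\Lambda$ has nonpositive upper limit. Indeed, $\sum\int_O|\delta_ku|$ is at most the variation of $u$ in $L^1(O)$ on $(t_0,t]$, which is finite by (6.3). Choose nested partitions whose sums tend to this variation. By (6.2), the lower limit of $\sum\int_O|\delta_kv|$ is at least the same variation.

Since $v_n\to u(t)$, Lemma 5 shows that $u(t)$ is regular and gives (6.1). ∎

## 7. Proof of Theorem A

### Cases (a) and (c)

Island diameters are bounded below, by Lemma 8 or by hypothesis. So one function $b$, and one functional $\mathcal L$, serve on all of $[0,T]$.

In case (c), call every jump time *exceptional*. In case (a), call a time exceptional if it carries a jump larger than the $\epsilon_1$ of Lemma 8. In either case there are finitely many exceptional times.

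For a large constant $C$, put $\Psi(t)=\mathcal L(u(t))-C\mathcal V(t)$. We have proved three facts.

- Every jump preserves regularity, by Lemma 4. At a non-exceptional time it does not increase $\Psi$, by Lemma 8, Proposition 7 and (2.1).
- Regularity and an upper bound for $\Psi$ extend from $u(t+)$ to a right neighbourhood of $t$, by Proposition 9.
- They pass from a left neighbourhood of $t$ to $u(t-)$, by Lemma 5.

A continuation argument now shows that $u$ is regular and $\Psi$ is nonincreasing between consecutive exceptional times. Lemma 4 restarts the argument at each exceptional time. Since $K\le C\mathcal L$, the conclusion follows.

### Case (b)

Here we use a form of the return point memory familiar from the theory of hysteresis. The next lemma holds in every dimension. Put $w=u/F$ and $f=F^{-2}$. Minimality *at level $\varphi$ relative to $A$* will refer to the functional $D+\varphi R(A,\Omega_{\cdot})$ on all nonnegative functions equal to one on $\partial U$. Thus $w(t)$ and $w(t\pm)$ are stable at level $f(t)$.

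**Lemma 11.** *For every $t>0$ there is $s<t$ such that, for each $\tau\in(s,t]$, $w(\tau-)$ is minimal relative to $\Omega(s+)$ at some level in $f([s,t])$.*

*Proof.* With $G=F$, inequality (3.1) becomes
$$D(w_k)+f(t_{k-1})R(\Omega_{k-1},\Omega_k)\le D(z)+f(t_{k-1})R(\Omega_{k-1},\Omega_z)+C\epsilon_k .$$
The telescoping argument of §3 now applies globally, with no $M$ term. On any interval $(s,\tau)$ it gives two statements.

(i) Relative to $\Omega(s+)$, $\sup w$ is inward minimal at level $\min f$, and $\inf w$ is outward minimal at level $\max f$.

(ii) If $w(s+)$ is outward stable at level $\varphi$ and $f>\varphi$ on $(s,\tau)$, then $w\le w(s+)$ there. If it is inward stable at level $\varphi$ and $f<\varphi$, then $w\ge w(s+)$.

For (ii), start the telescoping from $z=w(s+)$. Outward stability gives $\sum(f(t_{k-1})-\varphi)|E_k|\to0$. The sets $E_k$ with $t_k\le s+\epsilon$ have total measure at most $\mathcal V(s+\epsilon)-\mathcal V(s+)$, which tends to zero with $\epsilon$. So no new area is wetted, and (F1) and the maximum principle give $w\le w(s+)$. The other half is symmetric.

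If $f$ is constant just before $t$, the lemma follows from (E) and (S). Otherwise take a short interval ending at $t$ on which $\max f/\min f\le a_+^2/a_-^2$. Choose an extreme value of $f$ on it different from $f(t)$, and let $s$ be the last time it is attained. Suppose it is the minimum; the other case is symmetric. By (ii), $w\le w(s+)$ on $(s,t)$. Write $A=\Omega(s+)$.

Given $\tau$, let $s'$ be the last maximum point of $f$ on $[s,\tau]$. Put $y=w(s'+)$ if $s'<\tau$, and $y=w(\tau-)$ otherwise. Let $Z=\inf_{(s,\tau)}w\le y$ and $\mathcal F=D+f(s')R(A,\Omega_\cdot)$.

For $\mathcal F$, the function $y$ is inward minimal by stability, and $Z$ is outward minimal by (i). Hence, for every $z$,
$$\mathcal F(z)=\mathcal F(z\vee y)+\mathcal F(z\wedge y)-\mathcal F(y)\ge\mathcal F(z\vee y)\ge\mathcal F(Z)\ge\mathcal F(y).$$
So $y$ minimizes $\mathcal F$.

For $z\ge y$, compare $z\wedge w(s+)$ with $y$, and $z\vee w(s+)$ with $w(s+)$. This gives
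$$D(z)\ge D(y)-f(s')a_-^2|(\Omega_z\cap A)\setminus\Omega_y|-f(s)a_+^2|\Omega_z\setminus A|.$$
Since $f(s')a_-^2\le f(s)a_+^2$, $y$ is outward stable at level $f(s)$. It is inward stable at level $f(s')$, and $f(s)<f<f(s')$ on $(s',\tau)$. By (ii), $w=y$ on that interval. Thus $w(\tau-)=y$. ∎

Suppose $u$ is regular on $[0,t)$. Then $u(s+)$ is regular for $s<t$, by Lemma 4. By Lemmas 11 and 4, the states $u(\tau-)$ and $u(\tau)$ are regular for $\tau\in(s,t]$, with uniformly bounded total curvature. Lemma 4 and Proposition 9 extend this to a right neighbourhood of $t$, and also start the argument at $t=0$.

So $u$ is regular on $[0,T]$, and $K(u(\cdot))$ is locally bounded. By compactness of $[0,T]$ it is bounded. ∎

## References

[AC] H. W. Alt, L. A. Caffarelli, *Existence and regularity for a minimum problem with free boundary*, J. Reine Angew. Math. 325 (1981).

[AD] G. Alberti, A. DeSimone, *Quasistatic evolution of sessile drops and contact angle hysteresis*, Arch. Ration. Mech. Anal. 202 (2011).

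[CF1] C. Collins, W. M. Feldman, *Minimizing movements solutions for a monotone model of droplet motion*, arXiv:2408.15984.

[CF2] C. Collins, W. M. Feldman, *Rate independent capillary motion on a narrow Wilhelmy plate*, arXiv:2511.20146.

[ChS] H. Chang-Lara, O. Savin, *Boundary regularity for the free boundary in the one-phase problem*, Contemp. Math. 723 (2019).

[CS] L. Caffarelli, S. Salsa, *A Geometric Approach to Free Boundary Problems*, AMS, 2005.

[DGO] A. DeSimone, N. Grunewald, F. Otto, *A new model for contact angle hysteresis*, Netw. Heterog. Media 2 (2007).

[DS] D. De Silva, *Free boundary regularity for a problem with right hand side*, Interfaces Free Bound. 13 (2011).

[DT] G. David, T. Toro, *Regularity of almost minimizers with free boundary*, Calc. Var. PDE 54 (2015).

[FKP1] W. M. Feldman, I. C. Kim, N. Požár, *On the geometry of rate-independent droplet evolution*, arXiv:2310.03656.

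[FKP2] W. M. Feldman, I. C. Kim, N. Požár, *An obstacle approach to rate independent droplet evolution*, arXiv:2410.06931.

[FV] L. Ferreri, B. Velichkov, *Regularity for one-phase Bernoulli problems with discontinuous weights and applications*, arXiv:2309.09283.

[KN] D. Kinderlehrer, L. Nirenberg, *Regularity in free boundary problems*, Ann. Scuola Norm. Sup. Pisa 4 (1977).

[R] E. R. Reifenberg, *Solution of the Plateau problem for m-dimensional surfaces of varying topological type*, Acta Math. 104 (1960).

[Ve] B. Velichkov, *Regularity of the One-phase Free Boundaries*, Springer, 2023.

[W] G. S. Weiss, *Partial regularity for a minimum problem with free boundary*, J. Geom. Anal. 9 (1999).
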